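\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mn}{\mathfrak n}
\newcommand{\mz}{\mathfrak z}
\newcommand{\mv}{\mathfrak v}
\newcommand{\mh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{{\rm d}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CK}{\mathcal{CK}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title[Conformal Killing forms of low degree]{Conformal Killing forms of low
degree on $2$-step nilpotent Lie groups: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

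\begin{abstract}
We give a short, self-contained classification of the simply connected $2$-step
nilpotent Riemannian Lie groups which carry a left-invariant conformal Killing
$2$- or $3$-form that is not coclosed. The list obtained by del Barco and
Moroianu consists of the Heisenberg groups, their products with a line, and the
free $2$-step nilpotent group on three generators with a $1$-parameter family of
metrics. We show that in degree $3$ exactly one more family has to be added. Its
members have $2$-dimensional center and occur in every even dimension
$n\geq 6$. In all these cases we write down a basis of the space of conformal
Killing forms.
\end{abstract}

\maketitle

\section{Introduction}

The equations defining Killing and conformal vector fields have analogues for
exterior forms of any degree. These go back to Yano \cite{Ya}, Tachibana
\cite{Ta} and Kashiwada \cite{Ka}, and we refer to Semmelmann \cite{Se} for the
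general theory. Killing forms are the coclosed conformal Killing forms, and the
other conformal Killing forms are said to be strict.

For left-invariant forms on Lie groups the subject belongs to linear algebra; see
the survey \cite{HO2}. On $2$-step nilpotent metric Lie algebras, Killing
$2$-forms were investigated in \cite{BDS}, \cite{AD} and \cite{dBM1}, Killing
$3$-forms in \cite{dBM1}, and Killing forms of higher degree in \cite{dBM2}.
Andrada, Barberis and Dotti \cite{ABD} proved that, within this class, only the
Heisenberg algebras $\mh_{2q+1}$ carry strict conformal Killing $2$-forms.

The work closest to ours is \cite{dBM}, where del Barco and Moroianu determine
the conformal Killing $2$-forms of $\mh_{2q+1}$ and then treat the harder case of
degree $3$. According to \cite[Theorem 5.6]{dBM}, strict conformal Killing
$3$-forms exist exactly on $\R\oplus\mh_{2q+1}$ with any metric, and on the free
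$2$-step nilpotent Lie algebra $\mn_{3,2}$ with certain metrics $g_\lambda$. The
proof splits a form into an even and an odd part. Most of it concerns the odd
part, for which centers of dimension at most $2$, equal to $3$, and at least $4$
are handled by separate computations. It also relies on three results about
Killing forms from \cite{dBM1}.

Our aim is a simpler proof. The statement in degree $3$ cannot be proved as it
stands, however, because it omits a family. For instance, if
$e_1,\dots,e_4,z_1,z_2$ is an orthonormal basis whose only non-trivial brackets
are
\begin{equation}\label{ex}
[e_1,e_2]=z_1+2z_2,\qquad [e_3,e_4]=2z_1+z_2,
\end{equation}
then the Lie algebra is isomorphic to $\mh_3\oplus\mh_3$, and
$z_1\wedge(e_1\wedge e_2+2e_3\wedge e_4)$ is a strict conformal Killing form
(Remark~\ref{rem:ex}). We are not aware of an earlier mention of this omission.

Theorem~\ref{teo:2} below is the classification in degree $2$, and
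Theorem~\ref{teo:3} is the corrected classification in degree $3$. Apart from the
added family, they contain all the assertions of \cite[Theorems 4.1 and
5.6]{dBM}, including the dimension counts. No earlier classification result is
used.

The main simplification is in the odd case. We view the $3$-form as a cross
product and its codifferential as a linear map $T$ defined on the center. The
conformal Killing equation becomes a pair of vector identities, from which one
sees at the outset that $T$ is a non-zero multiple of an isometric embedding.
There are then no degenerate cases to discuss, and a few substitutions show that
the center has dimension $3$. In the even case, a short symmetry argument
replaces \cite[Proposition 5.4]{dBM1}.

Several ideas are taken from \cite{dBM} and proved again here: the splitting by
parity, Lemma~\ref{lm:psi}(iii), the argument in degree $2$, the first two
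equations of \eqref{even}, the identity \eqref{I}, the relations $Tz\perp Tw$ and
$A_zTz=0$ in the proof of Lemma~\ref{lm:T}, and the plan of locating a copy of
$\mn_{3,2}$ and then excluding its orthogonal complement.

\section{Preliminaries: $2$-step nilpotent metric Lie algebras}

Throughout the paper, $\mn$ is a real Lie algebra of dimension $n$ with center
$\mz$, such that $0\neq[\mn,\mn]\subseteq\mz$, and $g=\la\cdot,\cdot\ra$ is an
inner product on $\mn$. Tensors on $\mn$ are regarded as left-invariant tensors
on the corresponding simply connected group. We put $\mv:=\mz^\perp$.
\emph{The letters $x,y,v,v'$ always denote elements of $\mv$, and $z,w,u$
elements of $\mz$.} Vectors are identified with $1$-forms, and a skew-symmetric
endomorphism $B$ with the $2$-form $\la B\cdot,\cdot\ra$.

The bracket is encoded by the maps $A_z\in\so(\mv)$, written $j(z)$ in \cite{Eb}
and \cite{dBM}, where $\la A_zx,y\ra:=\la z,[x,y]\ra$. When a basis $(z_i)$ of
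$\mz$ is fixed we write $A_i:=A_{z_i}$. A vector killed by every $A_z$ is
central, so
\begin{equation}\label{int}
\bigcap_{z\in\mz}\ker A_z=0,\qquad\mbox{or equivalently}\qquad
\sum_{z\in\mz}A_z\mv=\mv .
\end{equation}
By Koszul's formula, the Levi-Civita connection is
\begin{equation}\label{nabla}
2\nabla_xy=[x,y],\qquad 2\nabla_xz=2\nabla_zx=-A_zx,\qquad \nabla_zw=0.
\end{equation}
For a $k$-form $\alpha$ and $a_0,\dots,a_k\in\mn$ we have
\begin{align*}
(\nabla_{a_0}\alpha)(a_1,\dots,a_k)
 &=-\sum_{i\geq1}\alpha(a_1,\dots,\nabla_{a_0}a_i,\dots,a_k),\\
\dd\alpha(a_0,\dots,a_k)
 &=\sum_{i<j}(-1)^{i+j}
 \alpha([a_i,a_j],a_0,\dots,\widehat{a_i},\dots,\widehat{a_j},\dots,a_k).
\end{align*}
In particular $\dd x=0$ and $\dd z=-A_z$. In an orthonormal basis $(e_i)$ of
$\mn$, one has $\dd=\sum e_i\wedge\nabla_{e_i}$ and
$\dd^*=-\sum e_i\ip\nabla_{e_i}$. These two operators on $\Lambda^*\mn^*$ are
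adjoint to each other, because $\mn$ is unimodular.

\section{The conformal Killing equation on Lie algebras}

This section collects the facts which do not depend on the degree.

\begin{defi}[\cite{Se}]
A form $\alpha\in\Lambda^k\mn^*$, $1\le k\le n$, is {\em conformal Killing} if
\[
\nabla_a\alpha=\frac1{k+1}\,a\ip\dd\alpha-\frac1{n-k+1}\,a\wedge\dd^*\alpha
\quad\mbox{ for all }a\in\mn.
\]
Such a form is {\em Killing} if $\dd^*\alpha=0$, and {\em strict} otherwise.
\end{defi}

The spaces of conformal Killing and of Killing $k$-forms are denoted by
$\CK^k(\mn,g)$ and $\K^k(\mn,g)$. The Hodge operator commutes with $\nabla$ and
exchanges the two terms on the right hand side, so it maps $\CK^k(\mn,g)$ onto
$\CK^{n-k}(\mn,g)$ \cite{Se}.

It is convenient to treat the codifferential as a second unknown. Given any
$k$-form $\alpha$ and any $(k-1)$-form $\theta$, set
\[
\Psi(a;a_1,\dots,a_k):=\Big(2\nabla_a\alpha-\frac2{k+1}\,a\ip\dd\alpha
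-a\wedge\theta\Big)(a_1,\dots,a_k).
\]
The \emph{values of type $(r,s)$} of $\Psi$ are those in which $r$ of the $k+1$
arguments lie in $\mv$ and the other $s$ lie in $\mz$.

\begin{lm}\label{lm:psi}
{\rm (i)} $\Psi=0$ if and only if $\alpha$ is conformal Killing and
$\theta=-\frac2{n-k+1}\dd^*\alpha$.

{\rm (ii)} All values of type $(k,1)$ vanish if those with first argument in
$\mv$ do. All values of type $(1,k)$ vanish if those with first argument in $\mz$
do.

{\rm (iii)} If $\Psi=0$, then $\theta|_\mv=0$. If moreover $\dim\mz\neq k-1$,
then $\theta|_\mz=0$.
\end{lm}

\begin{proof}
Part (i) follows from
$\sum e_i\ip\Psi(e_i;\cdot)=-2\dd^*\alpha-(n-k+1)\theta$. Next,
$\sum e_i\wedge\Psi(e_i;\cdot)=2\dd\alpha-2\dd\alpha=0$, that is,
$\sum_i(-1)^i\Psi(a_i;a_0,\dots,\widehat{a_i},\dots,a_k)=0$. This gives (ii).

If $\Psi=0$, then $\theta$ lies in the image of $\dd^*$, so it is orthogonal to
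the closed forms, and in particular to $\Lambda^{k-1}\mv^*$. On central
arguments, $\Psi=0$ says that $u\wedge\theta|_\mz=0$ for all $u\in\mz$. Hence
$\theta|_\mz$ is zero or of top degree on $\mz$.
\end{proof}

The map $x+z\mapsto -x+z$ is an isometric automorphism of $\mn$. A form is called
\emph{even} or \emph{odd} (of even or odd $\mv$-degree, in \cite{dBM}) if this
automorphism multiplies it by $1$ or by $-1$. Isometric automorphisms preserve
$\nabla$, $\dd$ and $\dd^*$, so
\begin{equation}\label{dec}
\CK^k(\mn,g)=\CK^k_{\rm ev}(\mn,g)\oplus\CK^k_{\rm odd}(\mn,g),
\end{equation}
and $\dd^*$ preserves parity. For the same reason, if $\alpha$ and $\theta$ are
both even (resp.\ both odd), then the values of type $(r,s)$ vanish for $r$ odd
(resp.\ even).

\section{Conformal Killing $2$-forms on $2$-step nilpotent Lie algebras}

If $\mz=\R z$, then $A_z$ is invertible by \eqref{int}. Thus $\dim\mz=1$ exactly
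when $\mn$ is a Heisenberg algebra $\mh_{2q+1}$.

\begin{teo}\label{teo:2}
If $\dim\mz\geq2$, then $\CK^2(\mn,g)=\K^2(\mn,g)$. If $\mz=\R z$, then
$\CK^2(\mn,g)=\R A_z^{-1}$ and $\K^2(\mn,g)=0$.
\end{teo}

\begin{proof}
Suppose that $\Psi=0$. By Lemma~\ref{lm:psi}(iii), $\theta=0$ if $\dim\mz\geq2$.
Otherwise $\theta=\kappa z$, where $z$ is a unit vector spanning $\mz$ and
$\kappa\in\R$. Then $0=\Psi(z;z,x)=\alpha(z,A_zx)$ for all $x$, so
$\alpha=B\in\Lambda^2\mv^*$.

For any pair $\alpha=B\in\Lambda^2\mv^*$, $\theta=\kappa z$, parity and
$\Lambda^2\mz^*=0$ leave only the values of type $(2,1)$. Since
$\Psi(x;z,y)=\la BA_zx+\kappa x,y\ra$, Lemma~\ref{lm:psi}(ii) shows that $\Psi=0$
if and only if $B=-\kappa A_z^{-1}$.
\end{proof}

\section{Conformal Killing $3$-forms on $2$-step nilpotent Lie algebras}

We examine the two summands of \eqref{dec} in turn, and combine the results in
Theorem~\ref{teo:3}.

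\subsection{The even case}

The family missing from \cite{dBM} is the following.

\begin{defi}\label{def:rec}
We call $(\mn,g)$ {\em reciprocal} if $\mz$ has an orthonormal basis $z_1,z_2$
such that $A_1,A_2$ are linearly independent and $A_1A_2=c\,\Id$ for some
$c\neq0$.
\end{defi}

By the normal form of $A_1$, this means that $\mv$ has an orthonormal basis
$e_1,\dots,e_{2q}$, $q\geq 2$, whose only non-trivial brackets are
\begin{equation}\label{rec}
[e_{2i-1},e_{2i}]=a_iz_1-\frac c{a_i}\,z_2,\qquad i=1,\dots,q,
\end{equation}
where the $a_i$ are positive and not all equal.

\begin{pro}\label{pro:even}
Every even conformal Killing $3$-form is Killing, except in the following two
cases, where $\CK^3_{\rm ev}(\mn,g)$ has a basis made of a Killing form $\eta$
and a strict form $\zeta$.
\begin{enumerate}
\item $\mn\simeq\R\oplus\mh_{2q+1}$ and $g$ is arbitrary. In an orthonormal basis
of $\mz$ with $A_2=0$, one can take $\eta=z_1\wedge A_1$ and
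$\zeta=z_2\wedge A_1^{-1}$.
\item $(\mn,g)$ is reciprocal. In a basis as in Definition~\ref{def:rec}, one can
take $\eta=z_1\wedge A_1+z_2\wedge A_2$ and $\zeta=z_1\wedge A_1$.
\end{enumerate}
\end{pro}

\begin{proof}
If $\alpha$ is even and $\Psi=0$, then
$\theta\in\Lambda^2\mv^*\oplus\Lambda^2\mz^*$. By Lemma~\ref{lm:psi}(iii),
$\theta\in\Lambda^2\mz^*$, and $\theta=0$ unless $\dim\mz=2$. It thus remains to
solve $\Psi=0$ for
\[
\alpha=z_1\wedge B_1+z_2\wedge B_2,\qquad \theta=\kappa\, z_1\wedge z_2,
\]
where $z_1,z_2$ is an orthonormal basis of $\mz$, $B_i\in\so(\mv)$ and
$\kappa\in\R$. Here $\dd\alpha=-\sum A_i\wedge B_i$. Consider the $4$-linear form
$R:=\sum(A_i\otimes B_i-B_i\otimes A_i)$ on $\mv$. The values of type $(0,4)$
vanish since $\Lambda^3\mz^*=0$, and \eqref{nabla} gives those of types $(2,2)$
and $(4,0)$:
\begin{align*}
\Psi(z_i;z_j,x,y)&=\la(B_jA_i-A_iB_j)x,y\ra,\\
\Psi(x;z_1,z_2,y)&=\la(B_1A_2-B_2A_1)x-\kappa x,y\ra,\\
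-2\Psi(x;y,v,v')&=R(x,y,v,v')+R(x,v,v',y)+R(x,v',y,v).
\end{align*}
The form $R$ is skew-symmetric in each of its two pairs of arguments, and changes
sign when the pairs are exchanged. For $v=x$, the last line therefore equals
$2R(x,y,x,v')$. If it vanishes, then $R$ is alternating, hence invariant under
the exchange of the pairs, hence zero. So $\Psi=0$ is equivalent to
\begin{equation}\label{even}
\begin{cases}
A_iB_j=B_jA_i\quad\mbox{ for all }i,j,\\
B_1A_2-B_2A_1=\kappa\,\Id,\\
A_1\otimes B_1+A_2\otimes B_2\ \mbox{ is a symmetric tensor.}
\end{cases}
\end{equation}

The maps $A_1,A_2$ are linearly dependent exactly when $\dim[\mn,\mn]=1$, that
is, when $\mn\simeq\R\oplus\mh_{2q+1}$. We may then take $A_2=0$, and $A_1$ is
invertible by \eqref{int}. The solutions of \eqref{even} are $B_1\in\R A_1$,
$B_2=-\kappa A_1^{-1}$. This is case (1).

Now let $A_1,A_2$ be independent. The last condition in \eqref{even} says that
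$B_i=\sum_j s_{ij}A_j$ for a symmetric matrix $(s_{ij})$. Given a solution with
$\kappa\neq0$, rotate the basis of $\mz$ so that this matrix is diagonal. Then
$(s_{11}-s_{22})A_1A_2=\kappa\,\Id$, because $B_1A_2=s_{11}A_1A_2$ and
$B_2A_1=A_1B_2=s_{22}A_1A_2$. Hence $(\mn,g)$ is reciprocal.

Conversely, take a basis as in Definition~\ref{def:rec}. Then $A_2=cA_1^{-1}$
commutes with $A_1$, and the only condition on the symmetric matrix $(s_{ij})$ is
\[
(s_{11}-s_{22})\,c\,\Id+s_{12}(A_2^2-A_1^2)=\kappa\,\Id.
\]
By \eqref{rec}, the eigenvalues of $A_2^2-A_1^2$ are $a_i^2-c^2/a_i^2$. They are
not all equal, since this expression increases strictly with $a_i>0$. The
solutions are therefore given by $s_{12}=0$ and $\kappa=(s_{11}-s_{22})c$. This
is case (2).
\end{proof}

\begin{remark}\label{rem:ex}
As case (2) contradicts \cite[Proposition 5.1 and Theorem 5.6]{dBM}, we also
check directly that $\zeta=z_1\wedge A_1$ is a strict conformal Killing form. We
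have $\dd\zeta=-A_1\wedge A_1$, and $\nabla_z\zeta=0$ because $A_z$ commutes with
$A_1$. Moreover, $2\nabla_xA_1=\sum_i z_i\wedge A_1A_ix$, so
\[
2\nabla_x\zeta=-A_1x\wedge A_1+z_1\wedge z_2\wedge A_1A_2x
=\tfrac12\,x\ip\dd\zeta+x\wedge(c\,z_1\wedge z_2).
\]
Thus $\Psi=0$ with $\theta=c\,z_1\wedge z_2\neq0$. Example \eqref{ex} is
\eqref{rec} with $a_1=1$, $a_2=2$, $c=-2$.

The faulty step in the proof of \cite[Proposition 5.1]{dBM} is the inference from
$s_{12}=s_{21}$ to $g(B_2,A_1)=g(B_1,A_2)$. For $\zeta$, these two scalar
products of $2$-forms equal $0$ and $-qc$.
\end{remark}

\subsection{The odd case}

An odd $3$-form $\alpha$ and an odd $2$-form $\theta$ determine a skew-symmetric
product $\times$ on $\mn$ and a linear map $T:\mz\to\mv$ by
\[
\la a\times b,\cdot\ra:=\alpha(a,b,\cdot),\qquad \la Tz,x\ra:=\theta(z,x).
\]
Since $\alpha$ is odd, the products $z\times w$ and $x\times y$ lie in $\mv$, and
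together they determine $\alpha$.

\begin{lm}\label{lm:sys}
For odd $\alpha$ and $\theta$, one has $\Psi=0$ if and only if, for all
$z,w,u\in\mz$ and $x,y\in\mv$,
\begin{align}
A_u(z\times w)&=\la u,w\ra Tz-\la u,z\ra Tw,\label{I}\\
z\times[x,y]&=A_zx\times y+x\times A_zy+\la Tz,x\ra y-\la Tz,y\ra x.\label{II}
\end{align}
\end{lm}

\begin{proof}
By parity and Lemma~\ref{lm:psi}(ii), only $\Psi(u;z,w,x)$ and $\Psi(x;z,y,v)$
matter. The vanishing of
\[
\Psi(u;z,w,x)=\alpha(z,w,A_ux)-\la u,z\ra\la Tw,x\ra+\la u,w\ra\la Tz,x\ra
\]
is \eqref{I}. Next, fix $z$ and put $F(x,y,v):=\alpha(z,[x,y],v)$. The cyclic sum
of $F$ is $\dd\alpha(z,x,y,v)$, so \eqref{nabla} gives
\begin{align*}
\Psi(x;z,y,v)={}&\alpha(A_zx,y,v)+\tfrac12\big(F(y,v,x)-F(v,x,y)-F(x,y,v)\big)\\
&+\la x,y\ra\la Tz,v\ra-\la x,v\ra\la Tz,y\ra.
\end{align*}
As $F(y,v,x)-F(v,x,y)$ is symmetric in $x,y$, equation \eqref{II} says precisely
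that $\Psi(x;z,y,v)$ is symmetric in $x,y$. But a trilinear form which is
symmetric in $x,y$ and skew-symmetric in $y,v$ is zero.
\end{proof}

Here is a solution. Let $\star$ be the usual vector product of Euclidean $\R^3$.
For $\lambda>0$, the metric Lie algebra $(\mn_{3,2},g_\lambda)$ of \cite{dBM} is
the orthogonal sum of two copies $\mv$ and $\mz$ of $\R^3$, with bracket
$[x,y]=\lambda\,x\star y\in\mz$. Thus $A_zx=\lambda\,z\star x$. In the standard
bases $(f_i)$ of $\mv$ and $(z_i)$ of $\mz$, define
\begin{equation}\label{phi}
\varphi:=z_1\wedge z_2\wedge f_3+z_2\wedge z_3\wedge f_1
+z_3\wedge z_1\wedge f_2+2f_1\wedge f_2\wedge f_3 .
\end{equation}
For $\alpha=\varphi$ we have $z\times w=z\star w$ and $x\times y=2\,x\star y$.
Take $T=\lambda\,\Id$. Then \eqref{I} is the formula
$u\star(z\star w)=\la u,w\ra z-\la u,z\ra w$. By this formula and the Jacobi
identity, the right hand side of \eqref{II} equals
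$2\lambda\,z\star(x\star y)-\lambda\,z\star(x\star y)$, which is the left hand
side. So $\varphi$ is a strict conformal Killing form.

To see that there are no other examples, we first record some consequences of
\eqref{I} and \eqref{II}. Let $z,w$ be orthonormal and $\xi:=z\times w$. Equation
\eqref{I} gives
\begin{equation}\label{xi}
A_z\xi=-Tw,\qquad A_w\xi=Tz,\qquad [\xi,y]=\la Tz,y\ra w-\la Tw,y\ra z.
\end{equation}
In particular, $\xi$ is orthogonal to $Tz$ and $Tw$. Hence \eqref{II} with
$x=\xi$ becomes
\begin{equation}\label{III}
\xi\times A_zy=Tw\times y+2\la Tz,y\ra\xi\quad\mbox{ for all }y\in\mv.
\end{equation}

\begin{lm}\label{lm:T}
If \eqref{I} and \eqref{II} hold and $\alpha\neq0$, then $T$ is a non-zero
multiple of an isometric embedding, and $A_zTz=0$ for all $z\in\mz$.
\end{lm}

\begin{proof}
Suppose that $T=0$. Then $z\times w=0$ for all $z,w$, by \eqref{I} and
\eqref{int}. Now \eqref{II} says that $\alpha(A_zx,y,v)$ changes sign under a
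cyclic permutation of $x,y,v$. This permutation has order three, so
$\alpha(A_zx,y,v)=0$, and $\alpha=0$ by \eqref{int}. Thus $T\neq0$.

Let $z,w$ be orthonormal. Taking $y=Tw$ in \eqref{III} and pairing with $\xi$, we
get $\la Tz,Tw\ra|\xi|^2=0$. Since $Tz=A_w\xi$, it follows that $Tz\perp Tw$,
whether or not $\xi$ vanishes. Every unit vector is therefore an eigenvector of
$T^*T$, so $T^*T$ is scalar.

Finally, let $z$ be a unit vector and $x:=A_zTz$. For every unit vector
$w\perp z$, \eqref{xi} gives
$\alpha(z,w,x)=\la\xi,A_zTz\ra=\la Tw,Tz\ra=0$. Thus $\alpha(z,\cdot,x)$ vanishes
on $\mz$. Taking $y=A_zx$ in \eqref{II} and pairing with $x$, we are left with
$0=-\la Tz,A_zx\ra|x|^2=|x|^4$.
\end{proof}

\begin{pro}\label{pro:odd}
One has $\CK^3_{\rm odd}(\mn,g)=0$ unless $(\mn,g)$ is isometrically isomorphic
to $(\mn_{3,2},g_\lambda)$ for some $\lambda>0$. Moreover,
$\CK^3_{\rm odd}(\mn_{3,2},g_\lambda)=\R\varphi$.
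\end{pro}

\begin{proof}
Fix a unit vector $z\in\mz$. By Lemma~\ref{lm:T}, the linear map
$\alpha\mapsto Tz$ embeds $\CK^3_{\rm odd}(\mn,g)$ into $\ker A_z$. On
$\mn_{3,2}$ this kernel is a line, which proves the last assertion. If
$\dim\mz=1$ it is zero.

Assume now that $\dim\mz\geq2$, and let $\alpha\neq0$ be an odd conformal Killing
form, scaled so that $T$ is isometric. For any unit vector $z$, equation
\eqref{II} with $x=Tz$ reads
\begin{equation}\label{IV}
z\times[Tz,y]=Tz\times A_zy+y-\la Tz,y\ra Tz\quad\mbox{ for all }y\in\mv.
\end{equation}

\emph{The center has dimension $3$.} Let $z,w$ be orthonormal and
$\xi=z\times w$. Equation \eqref{III} with $y=Tz$ gives $Tz\times Tw=2\xi$.
Taking $y=Tw$ in \eqref{IV} and pairing with $Tw$, we obtain by \eqref{xi}
\[
\alpha(z,[Tz,Tw],Tw)=-2\la\xi,A_zTw\ra+1=-1.
\]
But $\alpha(z,w,Tw)=\la\xi,Tw\ra=0$, so $z$ and $w$ do not span $\mz$. Let $u$ be
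any unit vector orthogonal to both. Then $A_u\xi=0$ by \eqref{I} and
$[Tu,\xi]=0$ by \eqref{xi}, so \eqref{IV} applied to $u$ and $y=\xi$ gives
$\xi=\la Tu,\xi\ra Tu$. Since $\xi\neq0$ by \eqref{xi} and $T$ is injective, $u$
is unique up to sign. Hence $\dim\mz=3$.

\emph{The subalgebra $T\mz\oplus\mz$.} Choose an orthonormal basis $z_1,z_2,z_3$
of $\mz$, put $f_i:=Tz_i$, and let $(i,j,k)$ run over the cyclic permutations of
$(1,2,3)$. We have just seen that $z_i\times z_j=c_kf_k$ with $c_k\neq0$. By
Lemma~\ref{lm:T} and \eqref{xi},
\[
A_if_i=0,\qquad c_jA_if_j=f_k,\qquad c_kA_if_k=-f_j .
\]
The skew-symmetry of $A_i$ forces $c_j=c_k$. Write $1/\lambda$ for the common
value of $c_1,c_2,c_3$. Replacing the basis by its opposite if necessary, we have
$\lambda>0$. Then $[f_i,f_j]=\lambda z_k$, so $T\mz\oplus\mz$ is a copy of
$(\mn_{3,2},g_\lambda)$.

\emph{Its orthogonal complement $W\subset\mv$ is zero.} The maps $A_i$ preserve
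$T\mz$, so they preserve $W$ and $[f_i,W]=0$. Let $y\in W$. Equation \eqref{IV},
and \eqref{III} for the pairs $(z_i,z_j)$ and $(z_i,z_k)$, give
\begin{equation}\label{W}
f_i\times A_iy=-y,\qquad f_k\times A_iy=\lambda f_j\times y,\qquad
f_j\times A_iy=-\lambda f_k\times y.
\end{equation}
By the first relation, each $A_i$ is invertible on $W$ and each
$f_i\times\cdot$ is injective on $W$. By the other two,
$f_k\times A_i^2y=-\lambda^2f_k\times y$. Therefore $A_i^2=-\lambda^2\Id$ on $W$.

On the other hand, take $z=z_1$ and $x,y\in W$ in \eqref{II}, and pair with
$f_3$. Using the second relation in \eqref{W}, we find
\[
\lambda^{-1}\la A_2x,y\ra=\la f_3\times A_1x,y\ra-\la f_3\times A_1y,x\ra
=2\lambda\la f_2\times x,y\ra .
\]
For $x=A_2y$ this says $-\lambda|y|^2=-2\lambda|y|^2$. Hence $W=0$.
\end{proof}

We can now state the classification in degree $3$.

\begin{teo}\label{teo:3}
A $2$-step nilpotent metric Lie algebra $(\mn,g)$ satisfies
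$\CK^3(\mn,g)\neq\K^3(\mn,g)$ if and only if it is isometrically isomorphic to
one of the following:
\begin{enumerate}
\item $\R\oplus\mh_{2q+1}$, $q\geq1$, with an arbitrary metric;
\item a reciprocal metric Lie algebra \eqref{rec};
\item $(\mn_{3,2},g_\lambda)$ with $\lambda>0$.
\end{enumerate}
In each of these cases, $\dim\CK^3(\mn,g)=2$ and $\dim\K^3(\mn,g)=1$. In
particular, all conformal Killing $3$-forms are Killing when $\dim\mz\geq4$.
\end{teo}

\begin{proof}
The list follows from \eqref{dec} and Propositions~\ref{pro:even}
and~\ref{pro:odd}. In cases (1) and (2) the odd summand is zero, so the forms
$\eta,\zeta$ of Proposition~\ref{pro:even} are a basis of $\CK^3(\mn,g)$. In case
(3) we have $n=6$ and $\dim\mv=3$, so the Hodge operator exchanges the two
summands of \eqref{dec}. A basis is then given by the strict form $\varphi$ of
\eqref{phi} and the even form $*\varphi$, which is Killing by
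Proposition~\ref{pro:even}.
\end{proof}

\begin{remark}
In cases (1) and (3), every conformal Killing $3$-form is the sum of a Killing
form and the Hodge dual of a Killing form \cite[Remark 5.7]{dBM}. This fails for
reciprocal algebras with $q\geq3$. Indeed, the Hodge dual of a Killing form is
closed, while $s_1z_1\wedge A_1+s_2z_2\wedge A_2$ is closed only if
$s_1(a_ia_j)^2+s_2c^2=0$ for all $i<j$. For $q\geq3$ the products $a_ia_j$ are
not all equal, so $s_1=s_2=0$. In degree $2$, examples of this phenomenon were
found in \cite{HO}, outside the $2$-step nilpotent class.
\end{remark}

\end{document}
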